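\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,pre]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Effect of directed resource transfer on opinion formation in networked societies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work determines the smallest resources with which a leader can convince a whole networked society in the social impact model, when he may hand resources to co-leaders. In the known strategy the co-leaders address all agents uniformly. We prove that on Albert-Barab\'asi networks its rescaled threshold cannot fall below a positive constant. If the co-leaders direct their resources, the optimal threshold tends to zero, and we find its exact asymptotics, including the prefactor, for every fixed number of tiers of co-leaders. About $\log^*N$ tiers are necessary and sufficient to come within a constant factor of the absolute minimum. On nearest neighbour networks the gain over the known strategy is a power of the size $N$ of the society, and we find the optimal exponents.
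\end{abstract}

\maketitle

\section{Modeling leader's strategies in agent based societies}

Sobkowicz \cite{sob2} used computer simulations to compare strategies of a leader within the social impact model. The model is due to Nowak, Szamrej and Latan\'e \cite{nowak}. It was developed by Kacperski and Ho{\l}yst \cite{kh} and placed on networks in \cite{sob1}. Its ingredients are:
\begin{itemize}
\item There are $N$ agents on the nodes of a network, each with an opinion $\pm1$ and an individual strength.
\item The impact of one agent on another decays as a power of their network distance.
\item A uniform external bias opposes the opinion $+1$.
\item A leader promotes the opinion $+1$ and pays for his influence from finite resources.
\end{itemize}

The main result of \cite{sob2} concerns \textbf{resource transfer}. The leader converts some co-leaders and shares his remaining resources with them. Each co-leader then acts with equal strength on everybody, which we call \textbf{broadcasting}. In the simulations this lowered the resources needed for full support, on both Albert-Barab\'asi (AB) and nearest neighbour (NN) networks. On AB networks a randomly placed leader could do nearly as well as the best connected one, while the best connected leader gained nothing visible.

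Here we optimize over all choices of co-leaders and all ways in which they can spend their resources. The barrier at the best connected leader turns out to be real for broadcasting. It disappears once co-leaders direct their resources, as the leader of \cite{sob2} may already do. The threshold then drops by a factor that grows without bound with $N$, wherever the leader is placed. Matching lower bounds show that our strategies are asymptotically optimal on AB networks, and optimal up to a constant factor on NN networks.

Several later lines of work are related. Buying a full cascade with partial incentives is known as the least cost influence problem \cite{cordasco,gunnec}. Recent papers give approximate solutions on large networks \cite{cianfanelli}, and a formulation through the order of conversion with general bounds and solvable cases \cite{como}. Ranking the agents and paying each just enough to follow his predecessors is the ``divide and conquer'' scheme of contract theory \cite{segal,chan}. We use that idea in Lemma~\ref{lem:field}. In these works the price of influencing an agent is given in advance. Here it depends on the choice of co-leaders, and this is the source of the gain.

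Distances in AB networks are of size $\log N/\log\log N$, as shown by Bollob\'as and Riordan \cite{br}; see \cite{dmm} for related models. We adapt their methods of path counting and weighted neighbourhood growth. We need more than their result, namely the distance to the best possible set of $N/R$ agents, for $R$ growing arbitrarily slowly. We have not found this in the literature. On the NN network, the even spacing of tiers and the resulting exponents are familiar from bounded-hop communication problems \cite{kirousis,clementi}.

\section{Details of the model}

We keep the conventions of \cite{sob1,sob2}. The strengths $s_i$ are independent and uniform on $[0,2]$, so that $\bar s=1$. The immediacies are $m_{ij}=d_{ij}^{-\alpha}$ and $m_{ii}=2$, where $d_{ij}$ is the network distance and $\alpha\ge1$ is fixed. Put $\bar m=N^{-2}\sum_{i,j}m_{ij}$ and $B=N\bar m$. The external bias is $h=-\eta B$ with fixed $\eta>1$; in \cite{sob2}, $\eta=1.5$. The initial opinions are drawn independently, with mean $\sigma_0\in[-1,1)$.

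All agents are updated simultaneously. Agent $i$ takes the opinion $+1$ if $I_i>0$ and $-1$ otherwise, where
\begin{equation}\label{eq:impact}
\frac{I_i}{B}=u_i-\eta+\frac1{N\bar m}\sum_j s_jm_{ij}\sigma_j .
\end{equation}
For convenience the leader $L$ is counted in these sums as an ordinary agent. All purchased influence enters through the time-independent \textbf{field} $u_i\ge0$. Noise is treated at the end of the paper.

We use the linear cost function of \cite{sob2}. A rescaled strength $x$, directed by $a$ at $i$, costs $x$ and adds $xm_{ia}/\bar m$ to $u_i$. A unit of field therefore costs $\bar m d_{ia}^\alpha$. As in \cite{sob2}, total resources $W^R$ are reported as $s_L^R=W^R/N$.

A co-leader is recruited by paying for a fixed field $t\ge\eta+1$ on him; in \cite{sob2}, $t=1.2(1+\eta)$. We write $u_a=t$ for a co-leader $a$. The leader and the co-leaders hold the opinion $+1$ from the first update on. The last term of (\ref{eq:impact}) is bounded on both networks, as shown below, so a large enough $t$ enforces this through the dynamics. None of our results depends on the value of $t$.

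The two networks are as follows. In the AB network agents are numbered by arrival. Each sends $z\ge2$ links to older agents, one at a time, with probabilities proportional to the current degrees. This is the sequential model of \cite{bbcs}. In the NN network the agents form a ring, and each is linked to $z\ge1$ agents on either side.

\subsection{Leader's strategies}

A strategy is \textbf{successful} if the society reaches and keeps the state $\sigma_i\equiv+1$. The \textbf{threshold} of a class of strategies is the infimum of $s_L^R$ over its successful members.

\begin{description}
\item[Leader alone.] The leader directs his resources at will. The threshold is $s^*_1$.
\item[Transfer with broadcasting.] The leader recruits any co-leaders and directs his own share at will. Each co-leader $a$ applies one strength $x_a$ to all agents and pays $Nx_a$. This class contains the transfer strategy of \cite{sob2}. The threshold is $s^*_{\rm br}$.
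\item[Directed transfer with $\ell$ tiers.] There are sets $\{L\}=\cC_1\subseteq\dots\subseteq\cC_\ell$. The members of $\cC_{k+1}\setminus\cC_k$ are recruited by members of $\cC_k$, and all members of $\cC_\ell$ direct their resources at will. The threshold is $s^*_\ell$. The case $\ell=2$ has a single round of recruitment, exactly as in \cite{sob2}.
\end{description}

In the last class it is cheapest to reach every agent from the nearest available source. Hence $s_L^R=\bar m\Phi/N$, where
\begin{equation}\label{eq:cost}
\Phi=t\sum_{k=1}^{\ell-1}\ \sum_{a\in\cC_{k+1}\setminus\cC_k}d(a,\cC_k)^\alpha+\sum_{i\notin\cC_\ell}u_i\,d(i,\cC_\ell)^\alpha .
\end{equation}

\subsection{Results}

Limits are taken as $N\to\infty$, in probability. We write $\sim$ if a ratio tends to $1$, and $\asymp$ if it lies between positive constants with high probability. Let $\Lambda_1=\log N$ and $\Lambda_{k+1}=\log\Lambda_k$. Let $\log^*N$ be the largest $k$ with $\Lambda_k\ge1$. Put
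\begin{equation}
r_1=\frac{\Lambda_1}{2\Lambda_2},\qquad r_\ell=\frac{\alpha\Lambda_\ell}{2\Lambda_{\ell+1}}\quad(\ell\ge2),\qquad
\kappa=\eta-\sigma_0-\frac{\sqrt2}{3}(1-\sigma_0)^{3/2}.
\end{equation}
For $\eta=1.5$ we have $\kappa=7/6$ from the hostile start $\sigma_0=-1$, and $\kappa=3/2-\sqrt2/3$ from the unbiased start. A \textbf{hub} is an agent within distance $o(r_1)$ of agent $1$, for example one of the first few agents.

\begin{theorem}\label{thm:ab}
On the AB network $\bar m\sim(2r_1)^{-\alpha}$, and the following hold.

(a) $s^*_1\to\kappa$ for a randomly placed leader, and $s^*_1\to2^{-\alpha}\kappa$ for a hub.

(b) For every position of the leader, $s^*_{\rm br}\ge2^{-\alpha}\kappa-o(1)$.

(c) For fixed $\ell\ge2$ and every position of the leader, $s^*_\ell\sim\kappa\,(r_\ell/2r_1)^\alpha$. In particular
\begin{equation}
s^*_2\sim\kappa\left[\frac{\alpha\,(\log\log N)^2}{2\log N\,\log\log\log N}\right]^\alpha\longrightarrow0 .
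\end{equation}
Every asymptotically optimal strategy with $\ell=2$ has $N_{CL}=N(\log N)^{-\alpha+o(1)}$ co-leaders.

(d) For any number of tiers, $s^*_\ell\ge(\kappa-o(1))\bar m$. The ratio $s^*_\ell/\bar m$ is bounded in probability for $\ell=\log^*N$. It tends to infinity if $\log^*N-\ell\to\infty$.
\end{theorem}

Parts (a) and (b) explain the observation of \cite{sob2} that broadcasting co-leaders do not help the best connected leader. Part (c) shows that directed co-leaders do.

\begin{theorem}\label{thm:nn}
On the NN network, for fixed $\ell\ge1$,
\begin{equation}
s^*_{\rm br}\asymp N^{(\alpha-1)^2/\alpha},\qquad
s^*_\ell\asymp\bar m N^{g},\qquad g=\frac1{\alpha^{-1}+\alpha^{-2}+\dots+\alpha^{-\ell}} .
\end{equation}
Here $\bar m\asymp N^{-1}\log N$ for $\alpha=1$, and $\bar m\asymp N^{-1}$ for $\alpha>1$. For $\ell=2$ the optimal order is attained with $N_{CL}\asymp N^{1/(\alpha+1)}$ co-leaders.
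\end{theorem}

For the exponents used in \cite{sob1}, Theorem~\ref{thm:nn} gives these orders of magnitude:
\begin{center}
\begin{tabular}{c|cccc}
 & leader alone & broadcasting & directed, $\ell=2$ & directed, $\ell=3$\\ \hline
$\alpha=1$ & $\log N$ & $1$ & $N^{-1/2}\log N$ & $N^{-2/3}\log N$\\
$\alpha=2$ & $N$ & $N^{1/2}$ & $N^{1/3}$ & $N^{1/7}$\\
$\alpha=3$ & $N^2$ & $N^{4/3}$ & $N^{5/4}$ & $N^{14/13}$
\end{tabular}
\end{center}

\section{Strategies with directed resource transfer}

The cost (\ref{eq:cost}) involves the distances to the co-leaders and the field that the society needs. We determine both for the AB network, combine them, and then turn to the NN network.

Below, $c$ and $C$ are positive constants that may change from line to line. We write $[K]=\{1,\dots,K\}$, and $\cN(X,r)$ for the set of agents within distance $r$ of a set $X$. We also put
\[
\rho(R)=\frac{\log R}{2\log\log R}.
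\]

\subsection{Distances to the co-leaders in the AB network}

We use Theorem 2.1 of Berger, Borgs, Chayes and Saberi \cite{bbcs}. Let $\psi_1=1$, and let $\psi_j$, $j\ge2$, be independent with the law ${\rm Beta}(z,(2j-3)z)$. Put
\[
S_j=\prod_{i=j+1}^N(1-\psi_i),\qquad \varphi_j=S_j-S_{j-1}=\psi_jS_j .
\]
Given $\psi$, let each of the $z$ links of each agent $v\ge2$ independently pick a uniform point of $[0,S_{v-1})$. The link ends at $j$ if the point lies in $[S_{j-1},S_j)$. The theorem states that the resulting graph has the law of the AB network.

The variable $\log(1-\psi_j)$ has mean $-1/(2j)+O(j^{-2})$ and variance $O(j^{-2})$. Hence $\sum_j[\log(1-\psi_j)+1/(2j)]$ converges almost surely. So there is an almost surely finite $A=A(\psi)$ with
\begin{equation}\label{eq:S}
A^{-1}\sqrt{j/N}\le S_j\le A\sqrt{j/N}\qquad\text{for all }1\le j\le N\text{ and all }N.
\end{equation}
The variables $\xi_j=j\psi_j$ have bounded second moments and converge in law to a Gamma variable. Call $j$ \textbf{good} if $1/4\le\xi_j\le1$. By the strong law of large numbers, the good integers almost surely have a positive density.

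The first lemma says that no set of $N/R$ co-leaders, however chosen, is much closer than $\rho(R)$ to the bulk of the society.

\begin{lemma}\label{lem:volume}
Fix $A_0$ and $0<\eps<1$. There is $R_0$ such that, for $R_0\le R\le N$, the following holds on the event $A\le A_0$, apart from an event of probability at most $R^{-\eps/5}$:
\begin{equation}\label{eq:volume}
|\cN(X,(1-\eps)\rho(R))|\le NR^{-\eps/4}\qquad\text{for all }X\text{ with }|X|\le N/R .
\end{equation}
Moreover, with high probability at most $N^{2-\eps/2}$ pairs of agents are within distance $2(1-\eps)\rho(N)$.
\end{lemma}

\begin{proof}
All expectations in this proof include the indicator of $A\le A_0$. By (\ref{eq:S}), a given link of $v$ ends at $j<v$ with conditional probability at most $C\xi_j/\sqrt{jv}$. The edges of a path use distinct links, and each vertex is the older end of at most two of them. The $\xi_j$ are independent and have bounded second moments. So a path with distinct vertices $v_0,\dots,v_q$ is present with probability at most
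\begin{equation}\label{eq:path}
\frac{C^q}{\sqrt{v_0v_q}\;v_1\cdots v_{q-1}} .
\end{equation}

Let $K=\lfloor N/R\rfloor$ and $r\ge1$. Let $P_r$ count the ordered pairs of agents, equal pairs included, joined by a path of length at most $r$ with no interior vertex in $[K]$. We sum (\ref{eq:path}) using $\sum_{K<j\le N}1/j\le\log 2R$ and $\sum_{j\le n}j^{-1/2}\le2\sqrt n$. This gives
\[
\Ex|\cN([K],r)|\le\sqrt{NK}\,(C\log R)^r,\qquad \Ex P_r\le N(C\log R)^r .
\]

Now let $|X|\le K$. Assign each agent of $\cN(X,r)\setminus\cN([K],r)$ to a nearest member of $X$. The corresponding shortest path avoids $[K]$. So any two agents assigned to the same member form a pair counted by $P_{2r}$. By the Cauchy--Schwarz inequality there are at most $\sqrt{KP_{2r}}$ assigned agents. Therefore
\[
\Ex\max_{|X|\le K}|\cN(X,r)|\le2NR^{-1/2}(C\log R)^r .
\]
For $r=\lfloor(1-\eps)\rho(R)\rfloor$ the right side is at most $NR^{-\eps/2+o(1)}$, and Markov's inequality gives (\ref{eq:volume}).

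With unrestricted interior vertices, (\ref{eq:path}) bounds the expected number of pairs within distance $r$ by $N(C\log N)^r$. For $r\le2(1-\eps)\rho(N)$ this is at most $N^{2-\eps+o(1)}$. Markov's inequality gives the last claim, since $A_0$ is arbitrary.
\end{proof}

The second lemma says that the oldest agents attain this bound.

\begin{lemma}\label{lem:reach}
Let $e\le R\le N$, $K=\lfloor N/R\rfloor$ and $d_v=d(v,[K])$. For almost every $\psi$, with constants depending on $\psi$, all $v$ and each fixed $q\ge1$,
\begin{equation}\label{eq:crude}
\Pb(d_v>n\mid\psi)\le C\sqrt R\,2^{-n},\qquad \Ex(d_v^{\,q}\mid\psi)\le C(\log R)^q .
\end{equation}
If $R\to\infty$, then for every $\eps>0$,
\begin{equation}\label{eq:sharp}
\frac1N\sum_v d_v^\alpha\,\mathbf 1\{d_v>(1+\eps)\rho(R)\}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We condition on $\psi$ throughout. Starting from $v_0=v$, let $v_{n+1}$ be the end of the second link of $v_n$. Then $S_{v_{n+1}-1}\le U_{n+1}S_{v_n-1}$, where the $U_n$ are independent and uniform on $[0,1]$. If the chain is still outside $[K]$ after $n$ steps, then $U_1\cdots U_n\ge S_K$. This has probability at most $2^{-n}/S_K$. With (\ref{eq:S}) this proves (\ref{eq:crude}).

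For (\ref{eq:sharp}), put
\[
Q=\exp\big(\log R/(\log\log R)^2\big),\qquad H=\lfloor N/Q^{10}\rfloor .
\]
For large $R$ we have $H\ge K$. We show that, uniformly in $v>H$,
\begin{equation}\label{eq:fail}
\Pb\big(d_v>(1+\eps)\rho(R)\big)\le1/Q .
\end{equation}
The agents $v\le H$ form a fraction at most $Q^{-10}$ of the society. By (\ref{eq:crude}) and the Cauchy--Schwarz inequality, the mean of the left side of (\ref{eq:sharp}) is then at most $C(\log R)^\alpha Q^{-1/2}$, which tends to zero.

\emph{Weights.} Call an agent $j>N/Q$ young, and give him the weight $\omega_j=1/S_{j-1}$. Call an agent $i\le N/Q$ old, and give him the weight $\omega_i=N\varphi_i$. A given link of a young $j$ ends at an old $i$ with probability $\omega_i\omega_j/N$.

Let $Y$ be the set of young agents, and $O$ the set of good agents in $(N/Q^2,N/Q]$. On $Y\cup O$ we have $\omega_i\asymp\sqrt{N/i}$ by (\ref{eq:S}), and $1\le\omega_i\le CQ$. Since good agents have positive density,
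\begin{equation}\label{eq:bands}
\sum_{j\in Y}\omega_j^2\ge cN\log Q,\qquad\sum_{i\in O}\omega_i^2\ge cN\log Q .
\end{equation}

\emph{Start.} Follow the chain of second links from $v$ until it enters $[H]$, at an agent $w$. By (\ref{eq:crude}) this takes at most $\lceil7\log_2Q\rceil$ steps, except with probability $CQ^{-2}$. The entry point is $i$ with probability $\varphi_i/S_H$. Hence
\[
\Pb(\omega_w<Q^3)\le HQ^3/(NS_H)\le CQ^{-2}.
\]

\emph{Growth.} Let $\lambda=c_1\log Q$ with a small constant $c_1$, and let $F_n=Q^3\lambda^n$. Starting from $\Gamma_0=\{w\}$, we build disjoint sets $\Gamma_n$ of total weight at least $F_n$. They lie in $Y$ for odd $n$ and in $O$ for even $n\ge2$. Each member of $\Gamma_{n+1}$ is linked to $\Gamma_n$. An agent is \emph{used} if he lies on the initial chain or in a set already built. There are two kinds of step.
\begin{itemize}
\item For even $n$, scan the unused agents of $Y$. Reveal only whether the first link of each ends in $\Gamma_n$, and accept him if it does. Stop when the accepted weight reaches $F_{n+1}$.
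\item For odd $n$, reveal the second links of $\Gamma_n$. Accept the unused agents of $O$ that they hit, one by one, until the accepted weight reaches $F_{n+1}$.
\end{itemize}
The accepted agents form $\Gamma_{n+1}$. We finish at the first odd $n$ with $F_n\ge Q\sqrt R$.

Since $|\Gamma_n|\le F_n+1$, at most $N^{1/2+o(1)}$ agents are ever used. Each used agent of $Y\cup O$ has $\omega^2\le CQ^2=N^{o(1)}$. So (\ref{eq:bands}) remains true for the unused agents, with half the constant.

In a step of the first kind, all that is known about the first link of an unused $j$ is that it misses certain earlier sets, which are disjoint from $\Gamma_n$. These links therefore end in $\Gamma_n$ independently, with probabilities at least $\omega_jF_n/N$.

In a step of the second kind, the second links of $\Gamma_n$ have not been examined before. An agent $i\in O$ is hit with probability at least $1-e^{-\omega_iF_n/N}\ge\omega_iF_n/(2N)$, because $\omega_iF_n\le N^{1/2+o(1)}$. The events that two different agents are hit are negatively correlated, since each link has only one end.

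In either case let $Z$ be the total weight that would be accepted without the stopping rule. By (\ref{eq:bands}), for small $c_1$,
\[
\Ex Z\ge cF_n\log Q\ge2F_{n+1},\qquad {\rm Var}\,Z\le CQ\,\Ex Z .
\]
By Chebyshev's inequality the step fails with probability at most $CQ/F_n\le CQ^{-2}$.

\emph{End.} The second links of the last set $\Gamma_n$ all miss $[K]$ with probability at most $\exp(-S_KF_n)\le e^{-cQ}$. As $\log\lambda\sim\log\log R$, the number of growth steps is at most
\[
\frac{\log R}{2\log\lambda}+2=(1+o(1))\rho(R).
\]
The initial chain has length $O(\log Q)=o(\rho(R))$. The total probability of failure is at most $CQ^{-2}\log R\le1/Q$. This proves (\ref{eq:fail}).
\end{proof}

\subsection{The field needed to convince the AB society}

We first show that most immediacies are nearly equal. By Lemma~\ref{lem:reach} with $R=N$, all but $o(N)$ agents are within $(1+\eps)r_1$ of agent $1$. So all but $o(N^2)$ pairs are within $2(1+\eps)r_1$. By Lemma~\ref{lem:volume}, the pairs within $2(1-\eps)r_1$ contribute at most $2N^{-\eps/2}$ to $\bar m$. Since $\eps$ is arbitrary,
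\begin{equation}\label{eq:mf}
\bar m\sim(2r_1)^{-\alpha},\qquad \frac1N\sum_i\Delta_i\to0,\qquad\text{where }\Delta_i=\frac1N\sum_j\Big|\frac{m_{ij}}{\bar m}-1\Big| .
\end{equation}
By (\ref{eq:volume}) with $R=N$, no agent has more than $N^{1-\eps/4}$ agents within $(1-\eps)r_1$. Hence
\begin{equation}\label{eq:row}
\max_i\frac1{N\bar m}\sum_jm_{ij}\le2^\alpha+o(1).
\end{equation}
In particular the $\Delta_i$ are uniformly bounded with high probability, and so is the last term of (\ref{eq:impact}).

\begin{lemma}\label{lem:field}
With high probability the following hold on the AB network.

(i) For every successful strategy and every set $E$ containing $L$,
\[
\sum_{i\notin E}u_i\ge(\kappa-o(1))N-(\eta+2)|E| .
\]

(ii) There are fields with $\max_iu_i\le C$ and $\sum_iu_i\le(\kappa+o(1))N$ that are successful for every choice of co-leaders.
\end{lemma}

\begin{proof}
Let $M(\tau)=N^{-1}\sum_js_j\sigma_j(\tau)$ be the weighted mean opinion at step $\tau$. Since $s_j\le2$,
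\begin{equation}\label{eq:mfimpact}
\big|I_i/B-(u_i-\eta+M)\big|\le2\Delta_i .
\end{equation}
Let $M_n$ be the value of $M$ when exactly the $n-1$ strongest agents hold $+1$. Put $\theta_n=\eta-\max\{M(0),M_n\}$.

By the law of large numbers, $M(0)\to\sigma_0$, and $M_n=1-2x^2+o(1)$ uniformly in $n$, where $x=1-n/N$. Thus $0<\theta_n\le\eta+1+o(1)$, and
\[
\frac1N\sum_n\theta_n\to\eta-\int_0^1\max\{\sigma_0,1-2x^2\}\,dx=\kappa .
\]

(i) Order the agents by the first step $\tau_i\ge1$ at which they hold $+1$. Let $i\ne L$ be the $n$th agent. If $\tau_i=1$, then $M(\tau_i-1)=M(0)$. Otherwise at most $n-1$ agents hold $+1$ at step $\tau_i-1$, so $M(\tau_i-1)\le M_n$. If $i$ is not a co-leader, (\ref{eq:mfimpact}) gives $u_i\ge\theta_n-2\Delta_i$. If he is one, $u_i=t\ge\theta_n-o(1)$. Summing over $i\notin E$ and using (\ref{eq:mf}) gives the claim.

(ii) Give the $n$th strongest agent $i$ the field $u_i=\theta_n+2\Delta_i+1/N$. The two bounds follow from (\ref{eq:mf}) and (\ref{eq:row}). Let $n_0$ be the largest $n$ with $M_n\le M(0)$. By (\ref{eq:mfimpact}), the $n_0$ strongest agents hold $+1$ after the first update.

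Suppose that the $n-1\ge n_0$ strongest agents hold $+1$ at some step, where $n\le N$. Then $M\ge M_n\ge\max\{M(0),M_{n'}\}$ for all $n'\le n$. So the $n$ strongest agents hold $+1$ at the next step. Full support is reached within $N$ steps, and the same inequality shows that it persists.
\end{proof}

\subsection{Thresholds in the AB network}

We now prove Theorem~\ref{thm:ab}. The asymptotics of $\bar m$ are given in (\ref{eq:mf}).

Two consequences of the lemmas will be used repeatedly. Let $R\to\infty$ be a deterministic sequence. If a successful strategy has $|\cC_\ell|\le N/R$, apply Lemma~\ref{lem:field}(i) with $E=\cN(\cC_\ell,(1-\eps)\rho(R))$. This set has size $o(N)$ by Lemma~\ref{lem:volume}, so
\begin{equation}\label{eq:last-low}
\Phi\ge(\kappa-o(1))N\rho(R)^\alpha .
\end{equation}
Conversely, suppose that $\cC_\ell$ contains the $\lfloor N/R\rfloor$ oldest agents. By (\ref{eq:sharp}), the fields of Lemma~\ref{lem:field}(ii) satisfy
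\begin{equation}\label{eq:last-up}
\sum_iu_i\,d(i,\cC_\ell)^\alpha\le(\kappa+o(1))N\rho(R)^\alpha .
\end{equation}

\emph{Part (a).} For a hub, use (\ref{eq:last-low}) and (\ref{eq:last-up}) with $R=N$, together with $d(i,L)\le d(i,1)+o(r_1)$. The optimal $\Phi$ is $\sim\kappa Nr_1^\alpha$, so $s^*_1\to2^{-\alpha}\kappa$.

A random leader is within $(1+\eps)r_1$ of agent $1$ with high probability. The same upper bound therefore holds with $2r_1$ in place of $r_1$. By the last claim of Lemma~\ref{lem:volume}, only $o(N)$ agents are within $2(1-\eps)r_1$ of him. Lemma~\ref{lem:field}(i) then gives the matching lower bound, so $s^*_1\to\kappa$.

\emph{Part (b).} Let $E=\cN(\{L\},(1-\eps)r_1)$, which has size $o(N)$. By Lemma~\ref{lem:field}(i), the agents outside $E$ need a total field of at least $(\kappa-o(1))N$.

Each unit of field that the leader supplies outside $E$, by recruitment or otherwise, adds at least $\bar m((1-\eps)r_1)^\alpha/N$ to $s_L^R$. This is $((1-\eps)^\alpha2^{-\alpha}-o(1))/N$. A broadcast of strength $x$ adds $x$ to $s_L^R$. By (\ref{eq:row}), it supplies a total field of at most $(2^\alpha+o(1))Nx$. Letting $\eps\to0$ proves (b).

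\emph{Upper bounds in (c) and (d).} Let $2\le\ell\le\log^*N$. For $2\le k\le\ell$, let $\cC_k$ consist of $L$ and the $\lfloor N/R_k\rfloor$ oldest agents, where
\[
R_k=\Lambda_{k-1}^\alpha\Lambda_k^2 .
\]
By (\ref{eq:crude}) and a union bound, all distances in the network are $O(\log N)$ with high probability. So recruiting $\cC_2$ contributes $O(N/\Lambda_2^2)$ to $\Phi$, wherever the leader is.

For $k\ge3$, (\ref{eq:crude}) bounds the conditional mean cost of recruiting $\cC_k$ by
\[
C\,\frac N{R_k}(\log R_{k-1})^\alpha\le\frac{CN}{\Lambda_k^2}.
\]
The sum $\sum_{k\le\ell}\Lambda_k^{-2}$ is bounded, because $\Lambda_{k-1}\ge2\Lambda_k$ and $\Lambda_\ell\ge1$. So the whole recruitment costs $O(N)$ in probability.

For fixed $\ell$ we have $\rho(R_\ell)\sim r_\ell\to\infty$, and (\ref{eq:last-up}) gives $\Phi\le(\kappa+o(1))Nr_\ell^\alpha$. For $\ell=\log^*N$ the number $R_\ell$ is bounded. By (\ref{eq:crude}) and Lemma~\ref{lem:field}(ii), the last sum in (\ref{eq:cost}) is then also $O(N)$ in probability.

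\emph{Lower bounds in (c) and (d).} Suppose that a successful strategy has $\Phi\le\beta N$ with $\beta\ge1$. Suppose also that $|\cC_k|\le N/R$, with $R$ large. By (\ref{eq:volume}) with $\eps=1/2$, at most $NR^{-1/8}$ agents are within $\rho(R)/2$ of $\cC_k$. Any other recruit adds at least $t(\rho(R)/2)^\alpha$ to $\Phi$. Hence
\begin{equation}\label{eq:rec}
|\cC_{k+1}|\le NR^{-1/8}+\frac{2^\alpha\beta N}{t\rho(R)^\alpha}\le\frac{c_0\beta N}{\rho(R)^\alpha},\qquad c_0=1+\frac{2^\alpha}t .
\end{equation}

For fixed $\ell\ge2$ we may take $\beta=2\kappa r_\ell^\alpha$, since more expensive strategies already obey the bound. Define $R'_1=N$ and $R'_{k+1}=\rho(R'_k)^\alpha/(c_0\beta)$. For $k<\ell$ we have $\beta=\Lambda_k^{o(1)}$. By induction, $R'_{k+1}=\Lambda_k^{\alpha+o(1)}$ and $\rho(R'_{k+1})\sim r_{k+1}$. Iterating (\ref{eq:rec}) gives $|\cC_\ell|\le N/R'_\ell$. Now (\ref{eq:last-low}) gives $\Phi\ge(\kappa-o(1))Nr_\ell^\alpha$, which proves the formula in (c).

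For $\ell=2$ this argument also shows that $|\cC_2|\le N(\log N)^{-\alpha+o(1)}$. If $|\cC_2|\le N(\log N)^{-\alpha-\delta}$ for a fixed $\delta>0$, then by (\ref{eq:last-low}) the cost exceeds the optimum by a factor of at least $(1+\delta/\alpha)^\alpha-o(1)$. This gives the claim about $N_{CL}$.

For any $\ell$, all distances in (\ref{eq:cost}) are at least $1$. So $\Phi\ge\sum_{i\ne L}u_i\ge(\kappa-o(1))N$, which is the first claim of (d).

Finally let $\log^*N-\ell\to\infty$, so that $\Lambda_\ell\to\infty$, and fix $\beta\ge1$. Put $R''_1=N$ and $R''_k=\Lambda_{k-1}^{1/2}$ for $k\ge2$. For large $N$ and all $k<\ell$ we have $\rho(R''_k)^\alpha\ge c_0\beta R''_{k+1}$. Thus (\ref{eq:rec}) gives $|\cC_k|\le N/R''_k$ for all $k\le\ell$. On the event $A\le A_0$, the probability that (\ref{eq:volume}) fails at one of these scales is at most $\sum_{k\le\ell}(R''_k)^{-1/10}\to0$. Now (\ref{eq:last-low}) contradicts $\Phi\le\beta N$. Since $\beta$ and $A_0$ are arbitrary, $s^*_\ell/\bar m\to\infty$. This completes the proof of Theorem~\ref{thm:ab}.

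\subsection{Thresholds in the NN network}

We now prove Theorem~\ref{thm:nn}. Apart from the antipodal distance, each agent has $2z$ others at every distance, which gives the stated orders of $\bar m$.

Let $b_i=(N\bar m)^{-1}\sum_js_jm_{ij}$ be the largest impact, in units of $B$, that the society can exert on $i$. On the ring $b_i\le2$, so a field of $\eta+3$ on every agent is successful. The mean of the $b_i$ is the mean of the $s_j$, which tends to $1$.

Put $p=(\eta-1)/(2\eta+2)$. By Markov's inequality, at least $(2p-o(1))N$ agents have $b_i\le(1+\eta)/2$. If such an agent has $u_i<p$, then $I_i<0$ in every configuration. Hence, with high probability, in every successful strategy
\begin{equation}\label{eq:needy}
\text{at least $pN$ agents have }u_i\ge p .
\end{equation}

\emph{Directed transfer.} Put $e_k=g(\alpha^{-1}+\dots+\alpha^{-(\ell+1-k)})$ for $1\le k\le\ell$, and $e_{\ell+1}=0$. Then
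\[
e_1=1,\qquad \alpha e_k-e_{k+1}=g .
\]

For the upper bound, let tier $k\ge2$ add $\lceil N^{1-e_k}\rceil$ agents, spaced as evenly as possible. Every agent is then within $CN^{e_k}$ of $\cC_k$. Recruiting tier $k+1$ contributes $O(N^{1-e_{k+1}+\alpha e_k})=O(N^{1+g})$ to $\Phi$. The final field $\eta+3$ contributes $O(N^{1+\alpha e_\ell})=O(N^{1+g})$. For $\ell=2$ the number of co-leaders has order $N^{1-e_2}=N^{1/(\alpha+1)}$.

For the lower bound, suppose that $\Phi\le\eps N^{1+g}$, and put $D_k=\delta N^{e_k}$. Let $J_1=\{L\}$. For $k\ge2$, let $J_k$ be the set of members of $\cC_k$ farther than $D_{k-1}$ from $\cC_{k-1}$. Then $|J_k|\le\Phi/(tD_{k-1}^\alpha)$.

Take an agent within $D_\ell$ of $\cC_\ell$, and trace the chain of nearest recruiters back until it meets some $J_k$. The agent is within $D_k+\dots+D_\ell\le\ell D_k$ of that set. Therefore
\[
|\cN(\cC_\ell,D_\ell)|\le C\sum_{k=1}^\ell|J_k|D_k\le C(\delta+\eps\delta^{1-\alpha})N .
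\]
Choose first $\delta$ and then $\eps$ so that this is at most $pN/2$. By (\ref{eq:needy}), at least $pN/2$ agents need a field of at least $p$ from a distance above $D_\ell$. So $\Phi\ge\frac12p^2\delta^\alpha N^{1+g}$. In all cases $\Phi\ge cN^{1+g}$, and hence $s^*_\ell\asymp\bar mN^g$.

\emph{Broadcasting, upper bound.} Let $K$ evenly spaced co-leaders broadcast with strength $x/K$ each. Recruiting them adds $O(\bar mKN^{\alpha-1})$ to $s_L^R$.

For $\alpha>1$, the nearest co-leader alone gives each agent a field of at least $cx(K/N)^{\alpha-1}$. Take $K\asymp N^{1/\alpha}$ and $x=C(N/K)^{\alpha-1}$. Both costs are then $O(N^{(\alpha-1)^2/\alpha})$.

For $\alpha=1$, the sum over all co-leaders gives each agent a field of at least $cx\log K/\log N$. Taking $K\asymp\sqrt N$ and $x=C$ gives $s_L^R=O(1)$.

\emph{Broadcasting, lower bound.} Let $E$ be an arc of about $pN/8$ agents centred at $L$. Let $K$ be the number of co-leaders outside $E$. A unit of field sent by the leader outside $E$ adds at least $c\bar mN^{\alpha-1}\ge cN^{\alpha-2}$ to $s_L^R$. In particular $s_L^R\ge cKN^{\alpha-2}$.

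Fix a small $\delta$. If $K>\delta N$, then $s_L^R\ge cN^{\alpha-1}$, which is enough. Otherwise put $D=\delta N/(K+1)$. At most $pN/2$ agents lie in $E$ or within $D$ of a co-leader. By (\ref{eq:needy}), the remaining agents need a total field of at least $p^2N/2$. If the leader supplies half of it, then again $s_L^R\ge cN^{\alpha-1}$.

If he does not, the broadcasts supply half. A broadcast of strength $x$ gives these agents a total field of at most
\[
\frac x{\bar m}\sum_{i:\,d_{ia}>D}m_{ia}\le CxND^{1-\alpha},
\]
which holds for $\alpha=1$ as well. So $s_L^R\ge cD^{\alpha-1}$. Together with the cost of recruitment,
\[
s_L^R\ge c\max\Big\{KN^{\alpha-2},\Big(\frac N{K+1}\Big)^{\alpha-1}\Big\}\ge cN^{(\alpha-1)^2/\alpha}.
\]
This completes the proof of Theorem~\ref{thm:nn}.

\medskip

The orders of magnitude of all these thresholds survive noise. At a fixed rescaled temperature $T^R>0$, the rule of \cite{sob1} gives an agent the opinion $-1$ with probability $1/(1+e^{2I_i/(BT^R)})$. Call a strategy successful if the expected fraction of such agents after some update is at most a fixed $\delta\le p/4$.

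On both networks the $b_i$ are bounded and their mean tends to $1$; for the AB network this follows from (\ref{eq:mf}) and (\ref{eq:row}). A sufficiently large constant field is therefore successful. An agent with $b_i\le(1+\eta)/2$ and $u_i<p$ dissents with probability at least $1/2$. At most $pN/2$ agents can be of this kind, so (\ref{eq:needy}) still holds. These two facts replace Lemma~\ref{lem:field} in the proofs, with other constants in place of $\kappa$.

The results have limits. They are asymptotic, and iterated logarithms vary slowly, so Theorem~\ref{thm:ab} should not be read as a numerical prediction for a few thousand agents. We have not determined the prefactors on the NN network, nor treated the quadratic cost function of \cite{sob2}.

Within these limits, the best strategy on an AB network is simple to state. The leader recruits the oldest agents, who make up a vanishing fraction of the society. Every other agent is addressed by the nearest co-leader. Apart from small corrections, the strongest agents receive the largest fields, and their conversion lowers the price of convincing the rest.

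\begin{thebibliography}{99}
\bibitem{sob2} P. Sobkowicz, \emph{Effect of leader's strategy on opinion formation in networked societies}, arXiv:cond-mat/0311566 (2003).
\bibitem{nowak} A. Nowak, J. Szamrej and B. Latan\'e, Psychol. Rev. \textbf{97}, 362 (1990).
\bibitem{kh} K. Kacperski and J. A. Ho{\l}yst, Physica A \textbf{269}, 511 (1999); \textbf{287}, 631 (2000).
\bibitem{sob1} P. Sobkowicz, \emph{Opinion formation in networked societies with strong leaders}, arXiv:cond-mat/0311521 (2003).
\bibitem{cordasco} G. Cordasco, L. Gargano, A. A. Rescigno and U. Vaccaro, \emph{Optimizing spread of influence in social networks via partial incentives}, Proc. SIROCCO (2015).
\bibitem{gunnec} D. G\"unne\c{c}, S. Raghavan and R. Zhang, \emph{Least-cost influence maximization on social networks}, INFORMS J. Comput. \textbf{32}, 289 (2020).
\bibitem{cianfanelli} L. Cianfanelli, S. Messina, G. Como and F. Fagnani, \emph{Optimal interventions on the linear threshold model in large-scale networks}, arXiv:2605.11337 (2026).
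\bibitem{como} G. Como, S. Durand and F. Fagnani, \emph{Intervention problems in the linear threshold model: a general formulation and new results}, arXiv:2609.17146 (2026).
\bibitem{segal} I. Segal, \emph{Coordination and discrimination in contracting with externalities: divide and conquer?}, J. Econ. Theory \textbf{113}, 147 (2003).
\bibitem{chan} L. T. Chan, \emph{Weight-ranked divide-and-conquer contracts}, Theor. Econ. \textbf{20}, 857 (2025).
\bibitem{br} B. Bollob\'as and O. Riordan, \emph{The diameter of a scale-free random graph}, Combinatorica \textbf{24}, 5 (2004).
\bibitem{dmm} S. Dereich, C. M\"onch and P. M\"orters, \emph{Distances in scale free networks at criticality}, arXiv:1604.00779 (2016).
\bibitem{kirousis} L. M. Kirousis, E. Kranakis, D. Krizanc and A. Pelc, \emph{Power consumption in packet radio networks}, Theor. Comput. Sci. \textbf{243}, 289 (2000).
\bibitem{clementi} A. E. F. Clementi, M. Di Ianni, M. Lauria, A. Monti, G. Rossi and R. Silvestri, \emph{On the bounded-hop MST problem on random Euclidean instances}, Theor. Comput. Sci. \textbf{384}, 161 (2007).
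\bibitem{bbcs} N. Berger, C. Borgs, J. T. Chayes and A. Saberi, \emph{Asymptotic behavior and distributional limits of preferential attachment graphs}, Ann. Probab. \textbf{42}, 1 (2014).
\end{thebibliography}

\end{document}
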